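\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Hilb}[1]{\mathrm{Hilb}^{#1}}
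\newcommand{\Db}{\mathrm{D}^b}

\title[Hilbert schemes that are Lagrangian fibrations]{Hilbert schemes of K3 surfaces that are Lagrangian fibrations: the classification in Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a K3 surface of Picard rank one. We determine exactly when a Hilbert scheme of points on $S$ is a Lagrangian fibration: the answer consists of two explicit inequalities between the degree of $S$ and the number of points. This gives the optimal form of a theorem of Qin and Sawon and a negative answer to a question of Ciliberto and Knutsen. Whenever the fibration exists, we show that the natural Fourier-Mukai transform identifies it with a twisted Beauville-Mukai system. When there is only a rational fibration, we count the birational models. We also prove a degree bound for arbitrary smooth moduli spaces of sheaves on $S$, which is optimal in all dimensions $6,10,14,\ldots$
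\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a complex K3 surface with $\Pic(S)=\Z\cdot H$ and $H^2=2d$, and let $N\in\Z^+$. By the work of Bayer and Macr\`i~\cite{BM14b}, the Hilbert scheme $\Hilb{N+1}(S)$ has a rational Lagrangian fibration exactly when $dN$ is a perfect square. In that case we write
\begin{align*}
d=\Delta k^2,\qquad N=\Delta h^2,\qquad \gcd(h,k)=1.
\end{align*}
It is a finer question whether $\Hilb{N+1}(S)$ is itself a Lagrangian fibration. Markushevich~\cite{Mar06} and Sawon~\cite{Saw07} proved that it is when $h=1$ and $k\geqslant2$. Qin and Sawon found a sufficient condition for every $h$.

\begin{thm}[{\cite[Theorem 3.2 and Remark 3.3]{QS22c}}]\label{QS}
If $k\geqslant\Delta h(h-1)^2+\frac{3h}{2}$, then $\Hilb{N+1}(S)$ is a Lagrangian fibration and has no other hyperk\"ahler birational model.
\end{thm}

A necessary condition is also known. Put $x=\sqrt{d/N}=k/h$, write $\|\cdot\|$ for the distance to the nearest integer, and for $b\in\Z^+$ consider the inequality
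\begin{equation}\tag{$C_b$}
\left\lfloor bx+\tfrac12\right\rfloor>N\|bx\|^2+1.
\end{equation}
Using pencils on the normalizations of curves in $|H|$, Ciliberto and Knutsen showed that $(C_1)$ holds whenever $\Hilb{N+1}(S)$ is a Lagrangian fibration; this is condition~(33) of~\cite[Section~8]{CK14} in our notation. They asked whether it is sufficient~\cite[Question~8.14]{CK14}.

Our main theorem closes the gap between these results.

\begin{main}[=Theorem \ref{criterion}]
Let $S$ be a K3 surface with $\Pic(S)=\Z\cdot H$ and $H^2=2d$, let $N\in\Z^+$, and let $x=\sqrt{d/N}$. Then $\Hilb{N+1}(S)$ is a Lagrangian fibration if and only if one of the following holds:
\begin{itemize}
\item $x$ is an integer and $x\geqslant2$;
\item $x\in\Q\setminus\Z$, and $(C_\beta)$ and $(C_{\beta+1})$ hold for $\beta=\left\lfloor\frac{1}{2\|x\|}\right\rfloor$.
\end{itemize}
\end{main}

For every $\Delta$ and $h$ we deduce the exact largest $k$ for which the conclusion of Theorem~\ref{QS} fails (Corollary~\ref{optimal}). As $h\to\infty$ it is asymptotic to a quarter of the bound in that theorem. We also find that the answer to the question of Ciliberto and Knutsen is no; one counterexample is $\Hilb{33}(S)$ in degree $900$. Three further results complete the picture.
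\begin{itemize}
\item Whenever $dN$ is a square we list the walls of the movable cone without repetition, and so obtain the number of birational models (Proposition~\ref{walls}). Special cases were computed in~\cite{Hel22,QS22a,QS22b,QS22c}. For fixed $S$ this number is asymptotic to $N^{3/2}\log N/(2\pi^2\sqrt d)$ (Theorem~\ref{count}).
\item Whenever $\Hilb{N+1}(S)$ is a Lagrangian fibration, the Fourier-Mukai transform of~\cite[Section~5]{QS22c} maps it isomorphically onto a twisted Beauville-Mukai system (Theorem~\ref{FM}). This was known for $h=1$~\cite{Saw07} and was left open for $h\geqslant2$ in~\cite[Remark~5.2]{QS22c}.
\item If $N\geqslant2$, $dN$ is a square, and $4\sqrt{dN}\geqslant(N+1)^4$, then \emph{every} moduli space of sheaves on $S$ with primitive Mukai vector of square $2N$ is a Lagrangian fibration. This bound is optimal for all even $N$ (Theorem~\ref{general}). We do not determine the optimal bound for odd $N$.
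\end{itemize}

The starting point is the description of nef cones in~\cite{BM14b}, which for given $d$ and $N$ reduces the problem to a collection of Pell-type equations whose number grows with $N$. We sort the possible walls by the first Chern class $-bH$ of a Mukai vector defining them. The wall exists for a given $b$ exactly when $(C_b)$ fails, and we show that two values of $b$ control all the others.

Section~2 collects the results that we use. The Main Theorem is proved in Section~3, and the optimal bounds and the count of birational models are derived in Section~4. Section~5 concerns the Fourier-Mukai transform. Section~6 treats other moduli spaces, and gives a finite criterion for surfaces of any Picard rank.

\section{Setting}
Let $M$ be a projective hyperk\"ahler manifold of $\mathrm{K3}^{[N+1]}$-type. Markman's extended Mukai lattice is an even unimodular lattice with a weight two Hodge structure, in which $H^2(M,\Z)$ is the orthogonal complement of a primitive algebraic vector $\vbf$ with $\vbf^2=2N$ (see~\cite{BHT15}). Let $\Lambda$ be its algebraic part and let $\theta:\vbf^\perp\to\NS(M)$ be the resulting isometry, where $\vbf^\perp\subset\Lambda$. If $M$ is a moduli space of sheaves on a K3 surface, then $\Lambda$ is the algebraic Mukai lattice of the surface, $\vbf$ is the Mukai vector, and $\theta$ is the Mukai homomorphism~\cite{Yos01}.

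We call a nonzero vector $\wbf\in\Lambda$ \emph{admissible} if
\begin{align*}
\wbf^2\geqslant-2\qquad\text{and}\qquad|(\wbf,\vbf)|\leqslant N.
\end{align*}
A \emph{wall} is a nonempty intersection of the open positive cone of $M$ with the hyperplane $\theta(\vbf^\perp\cap\wbf^\perp)_\R$ of an admissible vector. A \emph{birational model} of $M$ is a compact hyperk\"ahler manifold birational to $M$.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(\cite[Theorems 1.2 and 12.1]{BM14b}, \cite{BHT15})} The ample cone of $M$ is one of the chambers into which the walls cut the positive cone. The chambers contained in the movable cone are the pullbacks of the ample cones of the birational models of $M$.
\item \textup{(\cite[Theorem 1.5]{BM14b}, \cite{Mkm14,Mat17})} $M$ is a Lagrangian fibration if and only if $\NS(M)$ contains a nonzero nef class of square zero.
\end{enumerate}
\end{thm}

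Until Section~6 we assume that $\Pic(S)=\Z\cdot H$ with $H$ ample, and we take $M=\Hilb{N+1}(S)$. We abbreviate $(a,bH,c)$ to $(a,b,c)$, so that
\begin{align*}
\big((a,b,c),(a',b',c')\big)=2dbb'-ac'-a'c,\qquad\vbf=(1,0,-N).
\end{align*}
The classes $\tilde H=\theta(0,-1,0)$ and $B=\theta(-1,0,-N)$ form an orthogonal basis of $\NS(M)$, with squares $2d$ and $-2N$. There is no isotropic class, hence no Lagrangian fibration, unless $dN$ is a square. So from now on $d=\Delta k^2$, $N=\Delta h^2$, and $x=k/h$, with $h$ and $k$ coprime. By~\cite[Proposition~13.1(a)]{BM14b},
\begin{align*}
\Mov(\Hilb{N+1}(S))=\langle\tilde H,\tilde H-xB\rangle.
\end{align*}
An \emph{interior wall} is a wall spanned by $\tilde H-\Gamma B$ with $0<\Gamma<x$. Since $\tilde H$ is nef, Theorem~\ref{known} shows that $\Hilb{N+1}(S)$ is a Lagrangian fibration if and only if there is no interior wall.

Exactly one boundary ray of the movable cone is isotropic. A birational self-map therefore preserves both rays and acts trivially on $\NS(M)$. It follows that different chambers give non-isomorphic manifolds. Thus the number of birational models up to isomorphism is one more than the number of interior walls.

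\section{Proof of the Main Theorem}
The first lemma does not use the Picard rank of $S$. For $D=H$, its inequality is the one found in~\cite[Section~3]{CK14} by Brill-Noether theory.

\begin{lem}\label{exist}
Let $0\neq D\in\Pic(S)$ and $z\in\Z$. There is an admissible vector $(a,-D,c)$ with $Na+c=z$ if and only if
\begin{align}\label{alla}
az-Na^2\leqslant\tfrac12D^2+1\qquad\text{for all }a\in\Z.
\end{align}
\end{lem}
\begin{proof}
For $\wbf_a=(a,-D,z-Na)$ we have $(\wbf_a,\vbf)=2Na-z$ and $\wbf_a^2=D^2-2(az-Na^2)$. The integers $a$ with $|2Na-z|\leqslant N$ are those nearest to $z/2N$, and these are exactly the integers at which $az-Na^2$ is largest.
\end{proof}

For $b\in\Z^+$ define
\begin{align*}
T(b)=\min_{a\in\Z^+}\left\lfloor\frac{\Delta(ha-kb)^2+1}{a}\right\rfloor.
\end{align*}

\begin{prop}\label{walls}
The interior walls are in bijection with the pairs $(b,t)$ of coprime positive integers satisfying $t\leqslant T(b)$. The wall of $(b,t)$ is spanned by $\tilde H-\Gamma B$, where
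\begin{align}\label{Gamma}
\Gamma=\frac{2d}{2\Delta hk+t/b}.
\end{align}
The nef cone is $\langle\tilde H,\tilde H-\Gamma B\rangle$, where $\Gamma$ is given by \eqref{Gamma} with $t/b$ replaced by $\max_{1\leqslant b\leqslant h}T(b)/b$.
\end{prop}
\begin{proof}
We have $\tilde H-\Gamma B=\theta(\Gamma,-1,\Gamma N)$. The vector $(\Gamma,-1,\Gamma N)$ is orthogonal to $\wbf=(a,-b,c)$ if and only if $2db=\Gamma z$, where $z=Na+c$. If $\wbf$ is admissible then it is not a multiple of $\vbf$, so $(b,z)\neq(0,0)$. Hence $\wbf$ defines an interior wall if and only if, after possibly changing its sign,
\begin{align*}
b\geqslant1\qquad\text{and}\qquad t:=z-2\Delta hkb\geqslant1.
\end{align*}
The wall is then given by \eqref{Gamma}. By Lemma~\ref{exist}, a pair of positive integers $(b,t)$ arises in this way if and only if
\begin{align}\label{at}
at\leqslant\Delta(ha-kb)^2+1\qquad\text{for all }a\in\Z.
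\end{align}
This is automatic for $a\leqslant0$, so it says that $t\leqslant T(b)$.

Two pairs give the same wall exactly when they have the same ratio. Suppose that $(eb,et)$ satisfies \eqref{at} for some $e\in\Z^+$. Substituting $ea$ for $a$ and dividing by $e^2$, we see that $(b,t)$ satisfies it too. So each interior wall comes from a unique coprime pair.

The nef cone ends at the wall with the largest $t/b$, or at $\Gamma=x$ if $T$ vanishes identically. Substituting $a+k$ for $a$ shows that $T(b+h)\leqslant T(b)$, so it is enough to consider $b\leqslant h$.
\end{proof}

Write $a_b=\lfloor bx+\frac12\rfloor$, so that $(C_b)$ reads $a_b>N\|bx\|^2+1$.

\begin{lem}\label{Cb}
We have $T(b)=0$ if and only if $(C_b)$ holds. Consequently $\Hilb{N+1}(S)$ is a Lagrangian fibration if and only if $(C_b)$ holds for all $b\in\Z^+$.
\end{lem}
\begin{proof}
By \eqref{at}, $T(b)\geqslant1$ if and only if $a-N(a-bx)^2\leqslant1$ for all $a\in\Z$. The left side is largest at an integer nearest to $bx+\frac1{2N}$. Now $-\frac12\leqslant bx-a_b<\frac12$, and all three terms lie in $\frac1{2N}\Z$. Hence $|bx+\frac1{2N}-a_b|\leqslant\frac12$, and the maximum is $a_b-N\|bx\|^2$.
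\end{proof}

\begin{thm}\label{criterion}
If $h=1$, then $\Hilb{N+1}(S)$ is a Lagrangian fibration if and only if $k\geqslant2$. If $h\geqslant2$ and $\beta=\lfloor1/(2\|x\|)\rfloor$, then the following are equivalent:
\begin{itemize}
\item $\Hilb{N+1}(S)$ is a Lagrangian fibration;
\item $\Hilb{N+1}(S)$ has no other birational model;
\item $(C_\beta)$ and $(C_{\beta+1})$ hold.
\end{itemize}
\end{thm}
\begin{proof}
If $h=1$ then $(C_b)$ reads $bk>1$, and we are done by Lemma~\ref{Cb}. Let $h\geqslant2$. The first two statements are equivalent by Section~2. By Lemma~\ref{Cb}, it remains to assume $(C_\beta)$ and $(C_{\beta+1})$ and to deduce $(C_b)$ for every $b$.

Put $\rho=\|x\|\in(0,\frac12]$. Then $\|bx\|=\|b\rho\|$ for all $b$, and
\begin{align*}
\beta\rho\leqslant\tfrac12<(\beta+1)\rho\leqslant2\beta\rho\leqslant1.
\end{align*}
Therefore
\begin{align*}
s:=\|\beta x\|=\beta\rho,\qquad s':=\|(\beta+1)x\|=1-(\beta+1)\rho.
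\end{align*}
There are three ranges of $b$ to consider.

{\bf Case 1 : $b<\beta$.} Here $b\rho<\frac12$, so $a_b=ba_1$ and $\|bx\|=b\rho$. The number $R=N\rho^2=\Delta(h\rho)^2$ is a positive integer. If $(C_b)$ fails, then $ba_1\leqslant b^2R+1$, and so $a_1\leqslant bR+1\leqslant\beta R$. It follows that
\begin{align*}
a_\beta\leqslant\beta a_1+\beta\rho+\tfrac12\leqslant\beta^2R+1=Ns^2+1,
\end{align*}
which contradicts $(C_\beta)$.

{\bf Case 2 : $\beta+1\leqslant b\leqslant3\beta$.} Here $1-s'\leqslant b\rho\leqslant3s\leqslant1+s$, so $\|bx\|\leqslant\max(s,s')$. Since $a_b\geqslant a_{\beta+1}\geqslant a_\beta$, our two assumptions give
\begin{align*}
a_b>N\max(s,s')^2+1\geqslant N\|bx\|^2+1.
\end{align*}

{\bf Case 3 : $b\geqslant3\beta+1$.} The two assumptions imply that
\begin{align*}
Ns^2<\beta x-\tfrac12,\qquad Ns'^2<(\beta+1)x-\tfrac12.
\end{align*}
Moreover $2s+s'=1+(\beta-1)\rho\geqslant1$, so $2s^2+s'^2\geqslant\frac13$ by the Cauchy-Schwarz inequality. Since $\|bx\|^2\leqslant\frac14$, we obtain
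\begin{align*}
N\|bx\|^2<N(2s^2+s'^2)<(3\beta+1)x-\tfrac32\leqslant bx-\tfrac32<a_b-1.
\end{align*}
Thus $(C_b)$ holds in every case.
\end{proof}

\begin{rem}
Let $(\Delta,h,k)=(2,4,15)$, so that $N=32$, $d=450$, and $\beta=2$. Then $(C_1)$ and $(C_3)$ read $4>3$ and $11>3$, whereas $(C_2)$ reads $8>9$. Hence $\Hilb{33}(S)$ satisfies the condition of Ciliberto and Knutsen but is not a Lagrangian fibration. Explicitly, $\wbf=(8,-2,225)$ has $\wbf^2=0$ and $(\wbf,\vbf)=31$, and its wall has $\Gamma=\frac{1800}{481}<\frac{15}{4}$.

For $(\Delta,h,k)=(2,7,68)$ we have $\beta=1$. Here $(C_1)$ reads $10>9$ and $(C_2)$ reads $19>19$. The two examples show that neither inequality in the Main Theorem can be omitted.
\end{rem}

\section{Applications of the Proof}

\subsection{Optimal bounds}
We first find the best possible form of Theorem~\ref{QS}.

\begin{cor}\label{optimal}
Fix $\Delta,h\in\Z^+$, and let $r$ be the largest integer with $0\leqslant r\leqslant\frac h2$ and $\gcd(r,h)=1$. The largest $k$ coprime to $h$ for which $\Hilb{\Delta h^2+1}(S)$ is not a Lagrangian fibration is
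\begin{align*}
\kappa=\begin{cases}\frac12\Delta h^2+1&\text{if }h=2,4,6,\\ h(\Delta r^2+1)+r&\text{otherwise.}\end{cases}
\end{align*}
\end{cor}
Explicitly, $r=\frac{h-1}2$ if $h$ is odd, $r=\frac h2-1$ if $4\mid h$, and $r=\frac h2-2$ for the remaining $h>2$.
\begin{proof}
Let $i_b=h\|bx\|$, the distance from $kb$ to $h\Z$. For integers $0\leqslant i\leqslant\frac h2$ put
\begin{align*}
f(i)=\begin{cases}h(\Delta i^2+1)+i&\text{if }i<\frac h2,\\ h(\Delta i^2+1)-i=\frac14h(N+2)&\text{if }i=\frac h2.\end{cases}
\end{align*}
This function is increasing, because $f(\frac h2)-f(\frac h2-1)=(h-1)(\Delta h-1)$ for even $h$. We have $kb=ha_b\pm i_b$, with the minus sign if $i_b=\frac h2$. Since $(C_b)$ fails exactly when $a_b\leqslant\Delta i_b^2+1$, it follows that
\begin{align}\label{f}
(C_b)\text{ fails}\iff kb\leqslant f(i_b).
\end{align}

Suppose that $h=2$, $4$, or $6$. Then $k\equiv\pm1\pmod h$, so $\beta=i_\beta=\frac h2$. By \eqref{f}, $(C_\beta)$ fails exactly when $k\leqslant f(\frac h2)/\beta=\kappa$, and $(C_{\beta+1})$ can only fail for smaller $k$. As $\kappa\equiv1\pmod h$, the claim follows from Theorem~\ref{criterion}.

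For the other values of $h$, the integer $k=\kappa=f(r)$ is coprime to $h$ and has $i_1=r$, so it violates $(C_1)$. Conversely, suppose that $k$ is coprime to $h$ and violates some $(C_b)$. We must show that $k\leqslant f(r)$. If $b=1$ or $h$ is odd, then $i_b\leqslant r$ and we are done by \eqref{f}. So let $b\geqslant2$ and let $h\geqslant8$ be even. If $h\neq10$ then $h^2\leqslant8r^2$, and
\begin{align*}
k\leqslant\tfrac12f(\tfrac h2)=\tfrac18\Delta h^3+\tfrac h4<f(r).
\end{align*}
If $h=10$ then $f(r)=90\Delta+13$. For $b=2$ the number $i_2$ is even, so $k\leqslant\frac12f(4)=80\Delta+7$. For $b\geqslant3$ we have $k\leqslant\frac13f(5)=\frac13(250\Delta+5)$. Both bounds are less than $f(r)$.
\end{proof}

There are also bounds that involve only $d$ and $N$. The second one says that in low degree the examples of Markushevich and Sawon are the only ones.

\begin{cor}
Suppose that $N\geqslant2$ and that $dN$ is a square.
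\begin{enumerate}
\item If $d>\frac1{16}N(N+2)^2$, then $\Hilb{N+1}(S)$ is a Lagrangian fibration. If $4\mid N$ and $d=\frac1{16}N(N+2)^2$, then it is not.
\item If $d\leqslant\frac1{16}N^2$, then $\Hilb{N+1}(S)$ is a Lagrangian fibration if and only if $d=Nk^2$ for an integer $k\geqslant2$.
\end{enumerate}
\end{cor}
\begin{proof}
For odd $h$ we have $\frac14h(N+2)-f(\frac{h-1}2)=\frac14(2h-1)(\Delta h-2)\geqslant0$. Thus $f\leqslant\frac14h(N+2)$ for every $h$. By \eqref{f}, all $(C_b)$ hold once $x>\frac14(N+2)$. If $4\mid N$ and $x=\frac14(N+2)$, then $h=2$ and $k=\kappa$. This proves (1).

For (2), suppose that $h\geqslant2$ and that $(C_\beta)$ holds. With $\rho=\|x\|$, this gives $\beta x>N\beta^2\rho^2$. Since $\beta\rho>\frac14$ and $h\rho\geqslant1$, we get $k=hx>\frac N4$, and so $d>\frac1{16}N^2$.
\end{proof}

\subsection{The number of birational models}
By Proposition~\ref{walls}, the number of birational models of $\Hilb{N+1}(S)$, including itself, is
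\begin{align}\label{models}
m(d,N)=1+\#\{(b,t)\in(\Z^+)^2\mid\gcd(b,t)=1,\ t\leqslant T(b)\}.
\end{align}
For $\Delta=1$ and $h=3$, that is for $\Hilb{10}(S)$, we find the following.
\begin{center}
\begin{tabular}{c|l|c}
$k$&nonzero values $T(1),T(2),\ldots$&$m(k^2,9)$\\ \hline
$1$&$5,2,1,2,1,0,1$ (up to the last nonzero one)&$11$\\
$2$&$2,2$&$4$\\
$4$&$2$&$3$\\
$5,7$&$1$&$2$
\end{tabular}
\end{center}

\begin{rem}
This agrees with~\cite{QS22a} and~\cite[Section~4.3]{QS22c}, except that five chambers are stated there for $k=2$. Two of the four vectors listed there, $(1,-1,4)$ and $(-1,2,-17)=\vbf-2(1,-1,4)$, define the same wall. The three walls have $\Gamma=\frac47$, $\frac8{13}$, and $\frac{16}{25}$.
\end{rem}

\begin{thm}\label{count}
If $dN$ is a square, then
\begin{align*}
m(d,N)=\frac{N^{3/2}\log N}{2\pi^2\sqrt d}+O\left(\frac{N^{3/2}}{\sqrt d}+N\log^2(3N)\right),
\end{align*}
where the implied constant is absolute.
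\end{thm}
\begin{proof}
For real $\xi>0$ let $g(\xi)=\min_{a\in\Z^+}(N(a-\xi)^2+1)/a$, so that $T(b)=\lfloor g(bx)\rfloor$. Taking $a=\lceil\xi\rceil$ gives $g(\xi)\leqslant2N$. For $\xi\geqslant1$ we have
\begin{align*}
\frac{N\|\xi\|^2}{\xi+1}\leqslant g(\xi)\leqslant\frac{N\|\xi\|^2+1}{\xi-\frac12}.
\end{align*}
The upper bound comes from an integer nearest to $\xi$. The lower bound is clear for the terms with $a\leqslant\xi+1$, and for the others $(a-\xi)^2/a\geqslant1/(\xi+1)$. Hence $g(\xi)\leqslant3N/\xi$ for all $\xi>0$, and with $\varphi(\xi)=\|\xi\|^2/\xi$ we have
\begin{align}\label{gphi}
g(\xi)=N\varphi(\xi)+O\left(\frac N{1+\xi^2}\right)\qquad\text{for }0<\xi\leqslant3N.
\end{align}

M\"obius inversion in \eqref{models} gives
\begin{align*}
m(d,N)=1+\sum_{e\leqslant2N}\mu(e)W_e,\qquad W_e=\sum_{b\geqslant1}\left\lfloor\frac{g(ebx)}e\right\rfloor.
\end{align*}
Fix $e\leqslant2N$ and put $Y=3N/e$. Only the terms with $ebx\leqslant Y$ contribute to $W_e$, and there are at most $3N/(e^2x)$ of them. Also $\sum_{b\geqslant1}(1+(ebx)^2)^{-1}\leqslant\pi/(2ex)$. Thus \eqref{gphi} yields
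\begin{align*}
W_e=\frac Ne\sum_{ebx\leqslant Y}\varphi(ebx)+O\left(\frac N{e^2x}\right).
\end{align*}
The function $\varphi$ is bounded and has total variation $O(\log3N)$ on $(0,Y]$. So the last sum equals $\frac1{ex}\int_0^Y\varphi+O(\log3N)$. The periodic function $\|\xi\|^2$ has mean $\frac1{12}$, and hence $\int_0^Y\varphi=\frac1{12}\log Y+O(1)$. Therefore
\begin{align*}
W_e=\frac{N\log N}{12e^2x}+O\left(\frac{N(1+\log e)}{e^2x}+\frac{N\log3N}e\right).
\end{align*}
Now sum over $e$, using $\sum_{e\leqslant2N}\mu(e)/e^2=6/\pi^2+O(1/N)$ and $N/x=N^{3/2}/\sqrt d$.
\end{proof}

\section{Description of the Lagrangian fibration}
In this section $k\geqslant2$. This is automatic if $\Hilb{N+1}(S)$ is a Lagrangian fibration, by $(C_1)$. Following~\cite[Section~5]{QS22c}, consider the primitive isotropic vector $\ubf=(k,-h,kN)\in\vbf^\perp$. The moduli space $S'=M_H(\ubf)$ is a K3 surface of Picard rank one~\cite{Muk87}. Let $H'$ be its ample generator, and let $\Ucal$ be a twisted universal sheaf on $S\times S'$.

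The sheaves $\Ucal_p$, $p\in S'$, are $\mu$-stable because $\gcd(h,k)=1$. They are also locally free: if $\Ucal_p$ has colength $l$ in its double dual, then the double dual is a stable sheaf whose Mukai vector has square $-2kl$, which forces $l=0$. Let $\alpha$ be the Brauer class on $S'$ by which $\Ucal^\vee$ is twisted. By~\cite[Theorem~5.5.1]{Cal00}, we have an equivalence
\begin{align*}
\Phi:\Db(S)\to\Db(S',\alpha),\qquad\Phi(E)=R\pi_{S'*}(\Ucal^\vee\otimes\pi_S^*E)[1].
\end{align*}
It sends $\Ucal_p[1]$ to $\Ocal_p$. Up to the shift, it is the transform with $\Phi_*(\ubf)=(0,0,1)$ that is used in~\cite{QS22c}.

Fix $q\in S$ and let $V=\Ucal^\vee|_{\{q\}\times S'}$, so that $\Phi(\Ocal_q)=V[1]$. If the support of an $\alpha$-twisted torsion sheaf $G$, counted with multiplicities, has class $nH'$, we write $\deg G=n$. A twisted sheaf $G$ of pure dimension one is \emph{stable} if every nonzero proper subsheaf has smaller slope, where the slope of $G$ is $\chi(V,G)/\deg G$~\cite{Yos06}. The vector $\Phi_*(\vbf)$ is primitive of rank zero. The moduli space $M_{H'}(\Phi_*(\vbf),\alpha)$ of stable twisted sheaves is the \emph{twisted Beauville-Mukai system}. It is a projective hyperk\"ahler manifold of dimension $2N+2$, and the support map makes it a Lagrangian fibration~\cite[Section~11]{BM14b}.

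\begin{thm}\label{FM}
Let $k\geqslant2$. Then $\Hilb{N+1}(S)$ is a Lagrangian fibration if and only if $\Phi(I_Z)$ is a stable twisted sheaf of pure dimension one for every $Z\in\Hilb{N+1}(S)$. In this case $\Phi$ induces an isomorphism
\begin{align*}
\Hilb{N+1}(S)\xrightarrow{\ \cong\ }M_{H'}(\Phi_*(\vbf),\alpha).
\end{align*}
\end{thm}

We use the ray of Bridgeland stability conditions lying over the slope of $\Ucal_p$. The idea that $\Phi$ exchanges the two ends of this ray is well established; see~\cite{Huy08,MYY18,BM14a}. Yoshioka~\cite{Yos26} has recently used it to realize birational maps between untwisted moduli spaces by Fourier-Mukai transforms, which in general must be corrected by an autoequivalence. The point here is that the ray meets no wall of any kind, not even one inducing an isomorphism of moduli spaces, so no correction is needed.

Let $\Acal$ be the tilt of $\Coh(S)$ at $-\frac hkH$, as in~\cite[Section~6]{Bri08}. It contains every $I_Z$ and every $\Ucal_p[1]$. For $\wbf=(a,-b,c)$ put
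\begin{align*}
i=ha-kb,\qquad t=Na+c-2\Delta hkb=-\tfrac1k(\ubf,\wbf).
\end{align*}
As in the proof of~\cite[Theorem~3.2]{QS22c}, we have
\begin{align}\label{identities}
(\wbf,\vbf)=2\Delta hi-t,\qquad\tfrac12\wbf^2=\Delta i^2-at.
\end{align}
For $y>0$ let $\sigma_y=(\Acal,Z_y)$, where
\begin{align}\label{charge}
Z_y(\wbf)=\big(e^{(-h/k+\sqrt{-1}y)H},\wbf\big)=-t+dy^2a+\sqrt{-1}\,(2\Delta ky)\,i.
\end{align}
For $\vbf$ itself, $(a,i,t)=(1,h,0)$. A vector with $\wbf^2=-2$ and $i=0$ would have $a=\pm1$ by \eqref{identities}, and then $k$ would divide $h$. As there is no such vector, $\sigma_y$ is a stability condition for all $y>0$~\cite[Lemma~6.2 and Proposition~11.2]{Bri08}.

\begin{lem}\label{ray}
If there is no interior wall, then $I_Z$ is $\sigma_y$-stable for every $Z\in\Hilb{N+1}(S)$ and every $y>0$.
\end{lem}
\begin{proof}
The sheaf $I_Z$ is $\sigma_y$-semistable for some large $y$~\cite[Proposition~14.2]{Bri08}. Semistability is a closed condition in $y$ and stability is an open one~\cite[Proposition~9.4]{Bri08}. So it is enough to show that $I_Z$ is never strictly semistable.

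Suppose that it is, and let $\wbf=(a,-b,c)$ be the Mukai vector of any of its stable factors. Then $\wbf^2\geqslant-2$ and $Z_y(\wbf)=\lambda Z_y(\vbf)$ with $0<\lambda<1$. By \eqref{charge},
\begin{align*}
i=\lambda h,\qquad t=dy^2(a-\lambda)=dy^2xb.
\end{align*}
In particular $0<i<h$, and $b$ and $t$ are nonzero with the same sign. If $a\leqslant0$ then $t<0$. If $a\geqslant1$ then $0<t\leqslant at\leqslant\Delta i^2+1\leqslant2\Delta hi$. In both cases \eqref{identities} gives $(\wbf,\vbf)\geqslant0$.

There are at least two factors, and their pairings with $\vbf$ add up to $2N$. So one of them is admissible. Since its $b$ and $t$ have the same sign, it defines an interior wall by the proof of Proposition~\ref{walls}. This is a contradiction.
\end{proof}

\begin{lem}\label{heart}
The heart $\Phi(\Acal)$ is the tilt of $\Coh(S',\alpha)$ at a torsion pair $(\Tcal,\Fcal)$ such that $\Fcal$ consists of torsion-free sheaves. In particular, $\Phi(\Acal)$ contains all torsion sheaves.
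\end{lem}
\begin{proof}
This is essentially contained in~\cite{Huy08}; we include the argument. For $E\in\Acal$, the cohomology in degree $n$ of the derived fiber of $\Phi(E)$ at $p$ is
\begin{align}\label{fiber}
\Hom(\Ucal_p[1],E[n+2]).
\end{align}
By Serre duality this vanishes unless $-2\leqslant n\leqslant0$. For $n=-2$ it equals $\Hom(\Ucal_p,\Hcal^{-1}(E))$. The sheaf $\Hcal^{-1}(E)$ is torsion-free, with all Harder-Narasimhan slopes at most the slope of $\Ucal_p$. So this group can be nonzero only if $\Ucal_p$ is the double dual of one of the $\mu$-stable factors of $\Hcal^{-1}(E)$, which happens for finitely many $p$.

Thus $\Phi(E)$ is locally a complex of free modules in degrees $-2,-1,0$, and outside a finite set only the degrees $-1,0$ are needed. The sheaf $\Hcal^{-2}(\Phi(E))$ is then torsion-free and generically zero, hence zero. By~\cite[Lemma~1.1.2]{Pol07}, a heart whose objects have cohomology only in degrees $-1$ and $0$ is the tilt at a torsion pair $(\Tcal,\Fcal)$.

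Let $F\in\Fcal$. Applying the above to $\Phi(E)=F[1]$ shows that $F$ has homological dimension at most one and is locally free outside a finite set. So $F$ is torsion-free. A torsion sheaf therefore has no nonzero map to $\Fcal$, and lies in $\Tcal$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FM}]
Suppose that $\Hilb{N+1}(S)$ is a Lagrangian fibration, and let $G=\Phi(I_Z)$. For an object $E$ with Mukai vector $\wbf$, the rank of $\Phi(E)$ is $-\chi(\Ucal_p,E)=(\ubf,\wbf)=-kt$. In particular $G$ has rank zero.

Assume that $F=\Hcal^{-1}(G)$ is nonzero. By Lemma~\ref{heart}, $F$ has positive rank and $E=\Phi^{-1}(F[1])$ is a subobject of $I_Z$ in $\Acal$. This subobject has $t>0$. For small $y$ the real part of $Z_y(E)$ is therefore negative, while that of $Z_y(I_Z)$ is positive. This contradicts Lemma~\ref{ray}.

So $G$ is a torsion sheaf. For $E=I_Z$ and $n=-2$ the group \eqref{fiber} vanishes at every $p$. Hence $G$ has homological dimension one, and it is pure of dimension one.

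Let $G'\subset G$ be a nonzero proper subsheaf. By Lemma~\ref{heart}, $E=\Phi^{-1}(G')$ is a nonzero proper subobject of $I_Z$ in $\Acal$. It has $t=0$, and its rank is
\begin{align*}
a=\chi(\Ocal_q,E)=-\chi(V,G').
\end{align*}
In the same way $\chi(V,G)=-1$. Both $i$ and $\deg\circ\,\Phi_*$ are linear forms on the rank two lattice $\ubf^\perp$ that vanish on $\ubf$. They are therefore proportional, so $E$ has $i=h\deg G'/\deg G>0$. By \eqref{charge}, the stability of $I_Z$ gives $a/i>1/h$, that is,
\begin{align*}
\frac{\chi(V,G')}{\deg G'}<\frac{-1}{\deg G}=\frac{\chi(V,G)}{\deg G}.
\end{align*}
Thus $G$ is stable.

Finally, suppose that every $\Phi(I_Z)$ is stable of pure dimension one. Transforming the universal ideal sheaf gives a morphism $\Hilb{N+1}(S)\to M_{H'}(\Phi_*(\vbf),\alpha)$, which is injective because $\Phi$ is an equivalence. An injective morphism between smooth irreducible complex projective varieties of the same dimension is an isomorphism. This proves the last statement and the converse implication.
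\end{proof}

\section{Other moduli spaces and other surfaces}

\subsection{Arbitrary Mukai vectors}
The next theorem applies in particular to the moduli spaces $M_H(\vbf)$, with $\vbf$ primitive of square $2N$, on a K3 surface of Picard rank one and degree $2d$.

\begin{thm}\label{general}
Let $N\geqslant2$ and let $dN$ be a square.
\begin{enumerate}
\item Let $M$ be a projective hyperk\"ahler manifold of $\mathrm{K3}^{[N+1]}$-type and Picard rank two, whose transcendental lattice has determinant $\pm2d$. If $4\sqrt{dN}\geqslant(N+1)^4$, then $M$ is a Lagrangian fibration.
\item If $N$ is even, then $4\sqrt{dN}=(N+1)^4-1$ defines an integer $d$. On every K3 surface of Picard rank one and degree $2d$ there is a primitive Mukai vector $\vbf$ of positive rank, with $\vbf^2=2N$, such that $M_H(\vbf)$ is not a Lagrangian fibration.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The lattice $\Lambda$ of Section~2 has signature $(2,1)$ and determinant $-2d$. Since $dN$ is a square, both isotropic rays bounding the positive cone of $M$ are rational. Suppose that $M$ is not a Lagrangian fibration. By Theorem~\ref{known} neither ray is nef, so there are two different walls. Let $\wbf_1,\wbf_2$ be admissible vectors defining them, and put
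\begin{align*}
j_l=(\wbf_l,\vbf),\qquad D_l=j_l^2-2N\wbf_l^2,\qquad P=j_1j_2-2N(\wbf_1,\wbf_2).
\end{align*}
Changing the sign of $\wbf_2$ if necessary, we may assume that $P\geqslant0$. The projections of $\wbf_1,\wbf_2$ to $\vbf^\perp\otimes\Q$ have Gram matrix $-\frac1{2N}\left(\begin{smallmatrix}D_1&P\\P&D_2\end{smallmatrix}\right)$. Each projection is orthogonal to a positive class, so $0<D_l\leqslant j_l^2+4N$.

The Gram determinant of $\vbf,\wbf_1,\wbf_2$ is $(D_1D_2-P^2)/2N$. These three vectors span a sublattice of some finite index $\iota$ in $\Lambda$. Hence
\begin{align*}
P^2-Q^2=D_1D_2,\qquad\text{where }Q=2\iota\sqrt{dN}\in\Z^+.
\end{align*}
In particular $P-Q\geqslant1$. It suffices to show that $2Q<(N+1)^4$, as this contradicts the hypothesis.

{\bf Case 1 : $P-Q\geqslant2$.} We have $D_l\leqslant N^2+4N\leqslant\frac43(N+1)^2$, the last inequality being $(N-2)^2\geqslant0$. Thus $2Q<P+Q\leqslant\frac12D_1D_2\leqslant\frac89(N+1)^4$.

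{\bf Case 2 : $P-Q=1$.} Every prime factor of $N$ divides $Q$, so it does not divide $P$. Since $P\equiv j_1j_2\pmod N$ and $N\geqslant2$, neither $j_1$ nor $j_2$ equals $\pm N$. Hence $D_l\leqslant(N-1)^2+4N=(N+1)^2$, and $2Q=D_1D_2-1<(N+1)^4$.

(2) We realize the extreme values in Case~2. Put $n=N+1$ and
\begin{align*}
Q=\tfrac12(n^4-1)=\tfrac12N(N+2)(n^2+1),\qquad P=Q+1.
\end{align*}
As $N$ is even, $2N$ divides both $Q$ and $(N-1)^2-1$. So $d=Q^2/4N$ and $p=((N-1)^2-P)/2N$ are integers. Let $\Lambda$ be the even lattice with basis $\vbf,\wbf_1,\wbf_2$ and Gram matrix
\begin{align*}
\begin{pmatrix}2N&N-1&N-1\\N-1&-2&p\\N-1&p&-2\end{pmatrix}.
\end{align*}
Here $D_1=D_2=n^2$, so $\Lambda$ has determinant $(n^4-P^2)/2N=-2d$ and signature $(2,1)$.

The last vector $\wbf_2^*$ of the dual basis has square $n^2/2d$. Since $n$ is coprime to $2d$, this vector generates the discriminant group of $\Lambda$. Choose $n'$ with $nn'\equiv1\pmod{2d}$. Then the generator $n'\wbf_2^*$ has square $1/2d$ modulo $2\Z$. So $\Lambda$ has the same signature and discriminant form as the algebraic Mukai lattice $U\oplus\langle2d\rangle$ of the surface. An indefinite even lattice of rank three with cyclic discriminant group is determined by these invariants~\cite[Corollary~1.13.3]{Nik79}, and we may identify the two lattices.

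The positive lines in $\vbf^\perp\otimes\R$ form an open interval, in which $\wbf_1^\perp$ and $\wbf_2^\perp$ cut out two different points. Consider the isotropic lines $\R\ebf\subset\Lambda\otimes\R$ for which $\vbf^\perp\cap\ebf^\perp$ lies strictly between these points. They form an open subset of the circle of isotropic lines. This subset is nonempty, because the orthogonal complement of a positive line has signature $(1,1)$. The arithmetic group $O(\Lambda)$ acts on the hyperbolic plane with finite covolume, so all its orbits on the boundary circle are dense. After changing the identification, we may therefore assume that $\ebf=(0,0,1)$ spans such a line.

Now $(\vbf,\ebf)\neq0$, since otherwise $\vbf^\perp\cap\ebf^\perp$ would be isotropic. Changing the sign of $\vbf$ if necessary, we may assume that it has positive rank. Then $M_H(\vbf)$ is a hyperk\"ahler manifold of $\mathrm{K3}^{[N+1]}$-type~\cite{Yos01}. The line $\theta(\vbf^\perp\cap\ebf^\perp)$ contains the nonzero nef class that defines the morphism to the Donaldson-Uhlenbeck space~\cite[Section~8.2]{HL10}. The vectors $\wbf_1$ and $\wbf_2$ are admissible, so by Theorem~\ref{known} the nef cone lies between their walls. Hence it contains no nonzero isotropic class.
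\end{proof}

\subsection{Arbitrary Picard rank}
For the Hilbert scheme of a special K3 surface, Lemma~\ref{exist} still gives a necessary and sufficient condition. It involves only finitely many divisor classes, by the Hodge index theorem.

\begin{prop}
Let $S$ be any K3 surface with an ample class $H$ of square $2\Delta k^2$, and let $N=\Delta h^2$. The isotropic class $h\tilde H-kB$ on $\Hilb{N+1}(S)$ is nef if and only if
\begin{align*}
h\,(H\cdot D)\geqslant k\,\min_{a\in\Z^+}\left\lfloor Na+\frac{D^2+2}{2a}\right\rfloor
\end{align*}
for all $D\in\Pic(S)$ with $D^2\geqslant-2$ and $0<H\cdot D\leqslant hH^2$. In that case $\Hilb{N+1}(S)$ is a Lagrangian fibration.
\end{prop}
\begin{proof}
The class $\tilde H-\Gamma B$ is ample for small $\Gamma>0$. So $h\tilde H-kB$ fails to be nef exactly when some $\tilde H-\Gamma B$ with $0<\Gamma<\frac kh$ lies on a wall. The wall of an admissible vector $(a,-D,c)$ contains this class if and only if $H\cdot D=\Gamma z$, where $z=Na+c$. We cannot have $H\cdot D=z=0$, because no ample class lies on a wall. By Lemma~\ref{exist}, nefness therefore fails if and only if there is a pair $(D,z)$ satisfying \eqref{alla} and $0<h(H\cdot D)<kz$.

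If such a pair has $H\cdot D>hH^2$, replace it by $(D',z')=(D-hH,z-2Nk)$. The positive number $\delta=kz-h(H\cdot D)$ is unchanged, and with $a'=a-k$ we have
\begin{align*}
\tfrac12D'^2-(a'z'-Na'^2)=\tfrac12D^2-(az-Na^2)+\delta.
\end{align*}
So \eqref{alla} is preserved, and we may assume that $H\cdot D\leqslant hH^2$. For $z>0$, condition \eqref{alla} says precisely that $D^2\geqslant-2$ and that $z$ is at most the minimum in the statement. This proves the criterion, and the last assertion follows from Theorem~\ref{known}.
\end{proof}

\end{document}
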